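\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathbb C}
\def\Col{\mathcal C}
\def\Row{\mathcal R}
\def\la{\langle}
\def\ra{\rangle}
\def\ot{\otimes}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\begin{document}

\title[A short proof of Moln\'ar's theorem]{A short proof of Moln\'ar's
theorem on Jordan maps of standard operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moln\'ar determined the bijections between standard operator algebras
which preserve the Jordan product, without assuming that they are
additive. We give a short, self-contained proof of his theorem.
Additivity is obtained from three substitutions into a single identity,
and the implementing operator is then read off from the row and the
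column of a single rank-one idempotent. The only outside tools are the
Hahn--Banach theorem and the closed graph theorem.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

In many rings the addition can be recovered from the multiplication.
The model result is that of Martindale \cite{Martindale}: if a prime
ring has a nontrivial idempotent, then its multiplicative bijections
onto other rings are additive. For standard operator algebras such
bijections were described explicitly by \v Semrl \cite{Semrl}.
Moln\'ar \cite{Molnar} solved the corresponding problem for the Jordan
product
\[
A\circ B=(1/2)(AB+BA).
\]
The purpose of this note is to give a simpler proof of his result.

The original proof starts by showing that the map preserves the order,
the orthogonality and the rank of idempotents. From this it derives, in
turn, orthoadditivity, the preservation of compressions, semilinearity
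and additivity on the finite rank operators. It then calls on Herstein's
theorem about Jordan homomorphisms onto prime rings \cite{Herstein}, on
\v Semrl's theorem, and on a variant of the latter for antiisomorphisms.
A last argument extends the result to the whole algebra.

Later Lu \cite{Lu} proved additivity for more general target algebras,
and Ji \cite{Ji} treated abstract Jordan algebras. They follow
Martindale's method, in which additivity is established for the Peirce
components and their sums one after another. To get the form of the map
one still needs the structure theorems just mentioned. For matrix
algebras even bijectivity can be dropped. Gogi\'c and Toma\v sevi\'c
\cite{GT2} classified the Jordan multiplicative self-maps by an analysis
of idempotents and matrix units. Gogi\'c, Kazalicki and Toma\v sevi\'c
\cite{GKT2} deduced additivity for general targets from their theorem
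\cite{GKT1} that every linear map on a matrix algebra is a composition
of Jordan multiplications. These finite dimensional results neither
contain Moln\'ar's theorem nor follow from it.

The proof below uses none of the results quoted so far. It involves no
order or rank theory of idempotents and no case analysis of Peirce
components. It works on the whole algebra from the start, and it treats
isomorphisms and antiisomorphisms together.

Let us fix the notation. All spaces are complex. For a Banach space $X$
we write $X'$ for its dual, $B(X)$ for the algebra of bounded linear
operators on $X$, and $A'$ for the adjoint of $A\in B(X)$. A standard
operator algebra on $X$ is a subalgebra of $B(X)$ which includes all
bounded finite rank operators. It need not be closed or unital.

\begin{theorem}[Moln\'ar {\cite[Theorem 1]{Molnar}}]\label{T:main}
Let $\A$ and $\B$ be standard operator algebras on the Banach spaces $X$
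and $Y$, where $\dim X>1$. Let $\phi:\A\to\B$ be a bijection such that
\begin{equation}\label{E:jordan}
\phi(A\circ B)=\phi(A)\circ\phi(B)\qquad(A,B\in\A).
\end{equation}

If $\dim X=\infty$, then one of the following holds:
\begin{itemize}
\item[(i)] $\phi(A)=TAT^{-1}$ $(A\in\A)$, where $T:X\to Y$ is bounded,
invertible, and either linear or conjugate-linear;
\item[(ii)] $\phi(A)=TA'T^{-1}$ $(A\in\A)$, where $T:X'\to Y$ is bounded,
invertible, and either linear or conjugate-linear.
\end{itemize}

If $\dim X=n<\infty$, then $\dim Y=n$. After identifying $\A$ and $\B$
with $M_n(\C)$, there are an invertible matrix $T$ and a ring
automorphism $h$ of $\C$ for which one of the following holds:
\begin{itemize}
\item[(iii)] $\phi(A)=Th(A)T^{-1}$ $(A\in M_n(\C))$;
\item[(iv)] $\phi(A)=Th(A)^tT^{-1}$ $(A\in M_n(\C))$.
\end{itemize}
In these formulas $h$ acts entrywise and ${}^t$ is the transposition.
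\end{theorem}

Moln\'ar asked whether the factor $1/2$ can be left out of the product.
The answer is known to be affirmative \cite{Lu}. Gogi\'c and
Toma\v sevi\'c \cite{GT1,GT2} observed that it follows from
Theorem~\ref{T:main} by rescaling, so our proof covers this case too.

\begin{corollary}\label{C:main}
Theorem~\ref{T:main} remains true if \eqref{E:jordan} is replaced by
\[
\phi(AB+BA)=\phi(A)\phi(B)+\phi(B)\phi(A)\qquad(A,B\in\A).
\]
\end{corollary}

Several ingredients of the proof are borrowed. Studying
$\phi^{-1}(\phi(A)+\phi(B))$ by multiplying it with suitable elements,
and producing a sum by expanding a product of two sums, are Martindale's
devices. The identity $2N\circ(N\circ Z)=NZN$ for $N^2=0$ is standard,
and it is applied to rank-one matrices in \cite[Proposition 2.2]{GT2}
and \cite[Lemma 2.1]{GKT1}. The automorphism $h$ is found in a rank-one
corner, as in \cite{Molnar}. The triple product identities, and the use
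of the fact that a group is not the union of two proper subgroups, belong
to the classical theory \cite{Hua,JR,Herstein}. Constructing $T$ from
the operators $x\ot f$ with $f$ fixed is the usual method for associative
isomorphisms; see \cite{Chernoff,Semrl}. The argument for the continuity
of $h$ goes back to Arnold \cite{Arnold} and to Kakutani and Mackey
\cite{KM}. Our contribution is the additivity argument based on the
bilinear form in \eqref{E:key}, together with the direct passage from
additivity to $T$ through \eqref{E:cross} and \eqref{E:entry}.

We finally recall that the condition $\dim X>1$ is needed. The function
$z\mapsto z|z|$ is a multiplicative bijection of $\C$ which is not
additive \cite{HakSai}.

\section{Proofs}

For $x\in X$ and $f\in X'$, let $x\ot f$ be the operator
$z\mapsto f(z)x$. We shall repeatedly use the rule
\[
(x\ot f)A(y\ot g)=f(Ay)\,x\ot g\qquad(A\in B(X)).
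\]

\begin{proof}[Proof of Theorem~\ref{T:main}]
We divide the argument into five steps.

\step{Step 1. The map $\phi$ is additive.}
For $A,B\in\A$ put
\[
A\oplus B=\phi^{-1}(\phi(A)+\phi(B)).
\]
We have $\phi(0)=\phi(0\circ\phi^{-1}(0))=\phi(0)\circ0=0$, so $0$ is
neutral for $\oplus$. By \eqref{E:jordan},
\begin{equation}\label{E:distr}
C\circ(A\oplus B)=(C\circ A)\oplus(C\circ B)\qquad(A,B,C\in\A).
\end{equation}

Take any nonzero $x\in X$ and $f\in X'$ with $f(x)=0$. Such pairs exist
because $\dim X>1$. Put $N=x\ot f$ and consider the symmetric bilinear
form
\[
\beta(C,Z)=f((CZ+ZC)x)\qquad(C,Z\in\A).
\]
Since $N^2=0$, we have
\[
(2N)\circ\bigl((2N)\circ(C\circ Z)\bigr)=N(CZ+ZC)N=\beta(C,Z)N.
\]
Hence three applications of \eqref{E:distr} give
\begin{equation}\label{E:key}
\beta(C,A\oplus B)N=\beta(C,A)N\oplus\beta(C,B)N\qquad(A,B,C\in\A).
\end{equation}

Choose $y\in X$ with $f(y)=1$, and then $g\in X'$ with $g(x)=1$,
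$g(y)=0$. The operators $L=x\ot g$ and $M=y\ot g$ satisfy $Lx=x$, $Mx=y$
and $Ly=My=0$. Therefore
\[
\beta(L,L)=\beta(M,M)=0,\qquad\beta(L,M)=1.
\]
Let $\lambda,\mu\in\C$ and take $A=\lambda M$, $B=\mu L$ in
\eqref{E:key}. The substitution $C=L$ gives $\beta(L,A\oplus B)=\lambda$,
and $C=M$ gives $\beta(M,A\oplus B)=\mu$. Consequently, $C=L+M$ gives
\[
(\lambda+\mu)N=\lambda N\oplus\mu N.
\]
Thus the sign $\oplus$ on the right of \eqref{E:key} can be replaced
by $+$.

Now let $A,B\in\A$ be arbitrary and put $E=(A\oplus B)-A-B$. We have just
shown that $\beta(C,E)=0$ for all $C\in\A$. In particular,
$f(Ex)=\beta(L,E)=0$. As this holds whenever $f(x)=0$, every nonzero
vector is an eigenvector of $E$. So $E=cI$ for a scalar $c$, and
$2c=\beta(M,E)=0$. Hence $A\oplus B=A+B$, that is, $\phi$ is additive.

It follows that $\phi$ preserves the product $AB+BA$. The identity
$ABA=2A\circ(A\circ B)-(A\circ A)\circ B$ and its polarization in $A$
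show further that
\begin{equation}\label{E:triple}
\begin{aligned}
\phi(ABA)&=\phi(A)\phi(B)\phi(A),\\
\phi(ABC+CBA)&=\phi(A)\phi(B)\phi(C)+\phi(C)\phi(B)\phi(A).
\end{aligned}
\end{equation}

\step{Step 2. The automorphism $h$.}
Fix $u\in X$ and $p\in X'$ with $p(u)=1$, and put $P=u\ot p$. Then
$Q=\phi(P)$ is a nonzero idempotent, and by \eqref{E:triple} the map
$\phi$ carries $P\A P=\C P$ onto $Q\B Q$. So $Q$ is the only nonzero
idempotent in $Q\B Q$. Pick $v$ in the range of $Q$ and $k\in Y'$ with
$k(v)=1$, and let $q=Q'k$. Then $q(v)=1$, so $v\ot q=Q(v\ot k)Q$ is such
an idempotent. Hence $Q=v\ot q$ and $Q\B Q=\C Q$.

We can therefore define a bijection $h:\C\to\C$ by
$\phi(\lambda P)=h(\lambda)Q$. It is additive by Step 1 and
multiplicative by \eqref{E:jordan}. Put $\tau(A)=p(Au)$ for $A\in B(X)$
and $\sigma(B)=q(Bv)$ for $B\in B(Y)$. Since $PAP=\tau(A)P$ and
$QBQ=\sigma(B)Q$, we obtain from \eqref{E:triple} that
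\begin{equation}\label{E:corner}
\sigma(\phi(A))=h(\tau(A))\qquad(A\in\A).
\end{equation}

\step{Step 3. The column and the row of $P$.}
By these we mean the subspaces
\begin{align*}
\Col_P&=\{Z\in\A: Z(I-P)=0\}=\{x\ot p: x\in X\},\\
\Row_P&=\{Z\in\A: (I-P)Z=0\}=\{u\ot f: f\in X'\}.
\end{align*}
Define $\Col_Q,\Row_Q\subset\B$ in the same way. If $G,H\in B(X)$ are
nonzero, then $G(x\ot f)H=Gx\ot H'f$ is nonzero for suitable $x$ and $f$.
So for $Z\in\A$ we have
\begin{equation}\label{E:cross}
Z\in\Col_P\cup\Row_P\iff(I-P)ZAZ(I-P)=0\text{ for all }A\in\A,
\end{equation}
and similarly in $\B$. Writing $(I-P)D(I-P)=D-(PD+DP)+PDP$ with $D=ZAZ$,
we see from \eqref{E:triple} that
\[
\phi\bigl((I-P)ZAZ(I-P)\bigr)=(I-Q)\phi(Z)\phi(A)\phi(Z)(I-Q).
\]
Hence $\phi$ maps $\Col_P\cup\Row_P$ onto $\Col_Q\cup\Row_Q$.

An additive group which lies in the union of two groups lies in one of
them. Since $\dim X>1$, neither of $\Col_P$, $\Row_P$ contains the other.
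So they are the two maximal additive groups inside their union. Their
images are two distinct maximal additive groups inside
$\Col_Q\cup\Row_Q$, and hence are $\Col_Q$ and $\Row_Q$ in some order.
Accordingly, there are additive bijections $T$ and $S$ of one of the
following two kinds:
\begin{itemize}
\item[(a)] $T:X\to Y$, $S:X'\to Y'$, with
$\phi(x\ot p)=Tx\ot q$ and $\phi(u\ot f)=v\ot Sf$;
\item[(b)] $T:X'\to Y$, $S:X\to Y'$, with
$\phi(x\ot p)=v\ot Sx$ and $\phi(u\ot f)=Tf\ot q$.
\end{itemize}
In case (a) put $V=X$, $W=X'$ and $A^\sharp=A$. In case (b) put $V=X'$,
$W=X$ and $A^\sharp=A'$. Thus $T:V\to Y$ and $S:W\to Y'$ in both cases.
We write $\la\xi,\eta\ra$ for the natural pairing of $\xi\in V$ and
$\eta\in W$.

\step{Step 4. The map $T$ implements $\phi$.}
Let $C=x\ot p$, $R=u\ot f$ and $A\in B(X)$. Then $RAC=f(Ax)P$ and
$CAR=\tau(A)\,x\ot f$, while $\tau(x\ot f)=p(x)f(u)=\tau(C)\tau(R)$.
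Therefore
\begin{equation}\label{E:entry}
f(Ax)=\tau(RAC+CAR)-\tau(R)\tau(A)\tau(C).
\end{equation}
The right side is symmetric in $R$ and $C$, and the same formula holds
on $Y$ with $v,q,\sigma$ in place of $u,p,\tau$.

Let $A\in\A$ and apply $h$ to \eqref{E:entry}. By \eqref{E:corner} and
\eqref{E:triple}, the effect on the right side is to replace
$\tau,R,A,C$ by $\sigma,\phi(R),\phi(A),\phi(C)$. By the formula on $Y$,
the result is $(Sf)(\phi(A)Tx)$ in case (a) and $(Sx)(\phi(A)Tf)$ in
case (b). In either case,
\begin{equation}\label{E:pairA}
(S\eta)(\phi(A)T\xi)=h(\la A^\sharp\xi,\eta\ra)
\qquad(\xi\in V,\ \eta\in W).
\end{equation}
The computation is also valid with the identity operators in place of
$A$ and $\phi(A)$, because $\phi$ preserves the product $RC+CR$ and
$\tau(I)=\sigma(I)=1$. This gives
\begin{equation}\label{E:pair}
(S\eta)(T\xi)=h(\la\xi,\eta\ra)\qquad(\xi\in V,\ \eta\in W).
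\end{equation}
The functionals $S\eta$ exhaust $Y'$ and so separate the points of $Y$.
Replacing $\xi$ in \eqref{E:pair} by $\lambda\xi$ and by $A^\sharp\xi$,
and using \eqref{E:pairA}, we conclude that
\begin{equation}\label{E:form}
T(\lambda\xi)=h(\lambda)T\xi,\qquad\phi(A)=TA^\sharp T^{-1}
\end{equation}
for all $\lambda\in\C$, $\xi\in V$ and $A\in\A$.

Suppose that $\dim X=n<\infty$. The semilinear bijection $T$ takes bases
to bases, so $\dim Y=n$. Choose bases in $X$ and $Y$, and give $X'$ the
dual basis. Then $\A=\B=M_n(\C)$, the matrix of $A^\sharp$ is $A$ or
$A^t$, and $T\xi=T_0h(\xi)$ for an invertible matrix $T_0$. Now
\eqref{E:form} reads $\phi(A)=T_0h(A^\sharp)T_0^{-1}$, which is (iii)
or (iv).

\step{Step 5. Continuity in the infinite dimensional case.}
Let $\dim X=\infty$. There are $x_n\in X$ and $f_n\in X'$ with
$f_m(x_n)=\delta_{mn}$ $(m,n\ge1)$. Indeed, we can inductively pick
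$x_n\ne0$ in the common kernel of $f_1,\dots,f_{n-1}$. It is not in the
span of $x_1,\dots,x_{n-1}$, so the Hahn--Banach theorem provides $f_n$.
In both cases (a) and (b) we thus have $\xi_n\in V$ and $\eta_n\in W$
with $\la\xi_n,\eta_m\ra=\delta_{mn}$.

Assume that $h$ is unbounded on every disc centred at $0$. Choose
$\lambda_n\in\C$ with $\|\lambda_n\xi_n\|\le2^{-n}$ and
$|h(\lambda_n)|>n\|S\eta_n\|$, and put $\xi=\sum_n\lambda_n\xi_n$. By
\eqref{E:pair},
\[
n\|S\eta_n\|<|h(\lambda_n)|=|(S\eta_n)(T\xi)|\le\|S\eta_n\|\,\|T\xi\|
\]
for every $n$, which is impossible. So $h$ is bounded near $0$ and,
being additive, it is continuous. As $h$ fixes the rationals and
$h(i)=\pm i$, it is the identity or the complex conjugation. Hence $T$ is
linear or conjugate-linear.

Finally, if $\zeta_n\to0$ in $V$ and $T\zeta_n\to y$ in $Y$, then
\eqref{E:pair} gives $(S\eta)(y)=\lim_nh(\la\zeta_n,\eta\ra)=0$ for all
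$\eta\in W$, whence $y=0$. The real-linear bijection $T$ therefore has
closed graph, and so both $T$ and $T^{-1}$ are bounded. By
\eqref{E:form} we have (i) in case (a) and (ii) in case (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
Following \cite{GT1}, consider the bijection $\psi(A)=2\phi(A/2)$. We
have
\[
\psi(A\circ B)=2\phi\bigl((A/2)(B/2)+(B/2)(A/2)\bigr)
=\psi(A)\circ\psi(B),
\]
so Theorem~\ref{T:main} applies to $\psi$. In particular, $\psi$ is
additive, and therefore $\phi(A)=\psi(2A)/2=\psi(A)$ for all $A\in\A$.
\end{proof}

\end{document}
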